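\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Con}{Con}

\title{On Amalgamation and Congruence Extension\\ in Residually Small Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question, raised in the 1980s, whether every residually small
variety with the amalgamation property has the congruence extension property.
The answer is negative: a counterexample, obtained from a local theory
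extension, is generated by a three-element groupoid. We then show that the
answer is positive for every variety with a Taylor term; the earlier positive
results assumed congruence modularity. Hence an idempotent Maltsev condition
guarantees the implication exactly when it is nontrivial. For locally finite
varieties we prove, without any Maltsev condition, that amalgamation and
residual smallness allow congruence extension to fail only in strongly
solvable intervals. We give applications to injectivity, interpolation and
finite axiomatizability.
\end{abstract}

\section{Introduction}

Interpolation properties of an equational theory correspond to algebraic
properties of its variety of models. Ground interpolants exist exactly when
the variety has the amalgamation property (AP). Interpolants which are
conjunctions of equations require, in addition, the congruence extension
property (CEP) \cite{Bacsich,Wronski,MMT}. Together with residual smallness
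(RS), these two properties characterize the varieties with enough injectives
\cite{Banaschewski,Taylor72}.

AP alone does not imply CEP, as groups and lattices show. Both of these
varieties, however, have arbitrarily large subdirectly irreducible members.
This suggests the following question, which goes back to the survey of Kiss,
M\'arki, Pr\"ohle and Tholen \cite{KMPT}:
\begin{center}
\emph{Does every residually small variety with AP have CEP?}
\end{center}
In \cite{Bergman}, Bergman gave a positive answer for congruence modular
varieties satisfying additional commutator conditions. Bergman and McKenzie
\cite{BM} and Kearnes \cite{Kearnes} went on to derive such conditions from AP
and RS. Their results cover, in particular, all congruence distributive
varieties and all locally finite congruence modular varieties. These papers
depend on modular commutator theory. To our knowledge, the question has
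remained open for arbitrary varieties, and even for finitely generated ones.

Our counterexample comes from an idea used by Sofronie-Stokkermans
\cite{SS18}, building on \cite{SS05,TW}, to study interpolation in theory
extensions. A theory is presented as a base theory extended by function
symbols whose partial interpretations can always be made total. Amalgamation
then splits into two tasks: one amalgamates in the base theory, and afterwards
completes the extension functions. We apply this to a binary function whose
value is an essentially arbitrary point in the fibre of its first argument.
This freedom gives AP and destroys CEP, while the fibres keep the subdirectly
irreducible algebras small.

We also determine how far the implication remains true. The proofs are direct
and use no commutator theory.

\medskip
\noindent Our contributions are the following.
\begin{itemize}
\item We show that the variety defined by $(xy)z\approx xz$ and
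$x(yz)\approx xy$ has strong AP and lacks CEP, although its subdirectly
irreducible members have at most four elements (Theorem~\ref{thm:counter}).
\item We prove that AP and RS imply CEP in every variety with a Taylor term
(Theorem~\ref{thm:taylor}). No finiteness assumption is needed, and no weaker
idempotent Maltsev condition suffices.
\item We prove that in a locally finite variety with AP and RS, a congruence of
a finite subalgebra can grow in an extension only by a strongly solvable
interval (Theorem~\ref{thm:locfin}).
\end{itemize}

\noindent\emph{Outline.} Section~\ref{sec:prelim} collects definitions and the
known results we use. The counterexample is constructed in
Section~\ref{sec:counter}. Section~\ref{sec:positive} contains the two
positive theorems, and Section~\ref{sec:appl} their applications.

\section{Preliminaries}\label{sec:prelim}

For the basic notions of universal algebra we refer to \cite{BS}. Algebras are
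nonempty, operations are finitary, and signatures may be infinite. We write
$A\le B$ if $A$ is a subalgebra of $B$, $\Con A$ for the set of congruences of
$A$, and $\Cg^A(X)$ for the congruence generated by $X\subseteq A^2$. A
\emph{polynomial} of $A$ is a term operation in which some arguments have been
fixed to elements of $A$. A \emph{groupoid} is an algebra with one binary
operation.

\begin{defi}[Amalgamation]
A variety $\V$ has \emph{AP} if for all embeddings $e_i:A\to B_i$ ($i=1,2$) in
$\V$ there are $D\in\V$ and embeddings $h_i:B_i\to D$ with $h_1e_1=h_2e_2$. It
has \emph{strong AP} if one can also ensure that
$h_1(B_1)\cap h_2(B_2)=h_1e_1(A)$.
\end{defi}

\begin{defi}[Congruence Extension]
$\V$ has \emph{CEP} if $\Cg^B(\theta)\cap A^2=\theta$ whenever $A\le B\in\V$
and $\theta\in\Con A$.
\end{defi}

\begin{defi}[Residual Smallness]
An algebra is \emph{subdirectly irreducible} if it has a least congruence
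different from equality. $\V$ is \emph{residually small} if some cardinal
bounds the sizes of its subdirectly irreducible members.
\end{defi}

We will use AP in the following standard iterated form.

\begin{lem}\label{lem:many}
Let $\V$ have AP, let $C\le F\in\V$ and $P\in\V$, and let $e_j:C\to P$
($j\in J$) be embeddings. Then there are $D\in\V$ with $P\le D$ and embeddings
$h_j:F\to D$ such that $h_j$ extends $e_j$ for every $j\in J$.
\end{lem}

\begin{proof}
Well-order $J$ and build a chain of algebras starting with $P$. At step $j$,
amalgamate the current algebra with $F$ along $e_j$ and the inclusion $C\le F$.
Take unions at limit steps and at the end. Varieties are closed under unions of
chains.
\end{proof}

\begin{defi}[Taylor Term]
A term $t$ is \emph{idempotent} in $\V$ if $\V\models t(x,\dots,x)\approx x$.
An idempotent $n$-ary term is a \emph{Taylor term} if for each $k\le n$ the
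variety satisfies an identity $t(u_1,\dots,u_n)\approx t(v_1,\dots,v_n)$ with
all $u_i,v_i\in\{x,y\}$, $u_k=x$ and $v_k=y$.
\end{defi}

A Maltsev condition is \emph{trivial} if every variety satisfies it.

\begin{thm}[Taylor \cite{Taylor77}, Ol\v{s}\'ak \cite{Olsak}]\label{thm:olsak}
For a variety $\V$ the following are equivalent:
\begin{enumerate}
\item $\V$ satisfies a nontrivial idempotent Maltsev condition.
\item $\V$ has a Taylor term.
\item $\V$ has an idempotent $6$-ary term $t$ satisfying
\begin{equation}\label{eq:olsak}
t(x,y,y,y,x,x)\approx t(y,x,y,x,y,x)\approx t(y,y,x,x,x,y).
\end{equation}
\end{enumerate}
\end{thm}

\begin{exa}
Semilattice, majority and Maltsev terms are Taylor terms. Every congruence
modular variety and every congruence meet-semidistributive variety has a
Taylor term \cite{KK}.
\end{exa}

\begin{defi}[1-Snag \cite{HM}]
A pair $(a,b)$ of distinct elements of $A$ is a \emph{$1$-snag} if $A$ has a
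binary polynomial $f$ with $f(a,b)=f(b,a)=a$ and $f(b,b)=b$.
\end{defi}

The next result is needed only to restate Theorem~\ref{thm:locfin} in the
language of tame congruence theory.

\begin{thm}[{\cite[Theorem 7.2]{HM}}]\label{thm:snag}
Let $\theta\le\gamma$ be congruences of a finite algebra $A$. The following are
equivalent: $\gamma$ is strongly solvable over $\theta$; all prime quotients
between $\theta$ and $\gamma$ have type $\mathbf 1$; every $1$-snag of $A$
which lies in $\gamma$ lies in $\theta$.
\end{thm}

\section{Amalgamation without Congruence Extension}\label{sec:counter}

Let $\W$ be the variety of groupoids satisfying
\[
({\sf W1})\quad (xy)z\approx xz, \qquad\qquad ({\sf W2})\quad x(yz)\approx xy .
\]

\subsection{A Local Theory Extension}

Let $\T_0$ be the theory of a unary function $s$ with $s(s(x))\approx s(x)$. We
extend it by a binary function $g$ subject to the clauses
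\[
\K=\{\ s(g(x,y))\approx s(x),\qquad x\approx y\rightarrow g(x,y)\approx s(x)\ \}.
\]
Part (3) of the next lemma is the completability condition by which local
extensions are recognized in \cite{SS05,SS18}.

\begin{lem}\label{lem:local}
The following hold:
\begin{enumerate}
\item Let $B\in\W$, and put $s(x)=xx$ and $g(x,y)=xy$. Then $(B,s,g)$ is a model
of $\T_0\cup\K$, and $xy=s(x)y=x\,s(y)=s(x)s(y)$.
\item Every model of $\T_0\cup\K$ becomes a member of $\W$ under the product
$xy:=g(s(x),s(y))$.
\item Let $(D,s)$ be a model of $\T_0$, and let $g$ be a partial binary function
on $D$ which satisfies $\K$ wherever it is defined. Then $g$ extends to a total
function on $D$ satisfying $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By ({\sf W1}) and ({\sf W2}), $s(xy)=(xy)(xy)=x(xy)=xx=s(x)$. For $y=x$
this gives $s(s(x))=s(x)$. The second clause of $\K$ is the definition of $s$.
The remaining equalities are immediate from ({\sf W1}) and ({\sf W2}).

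(2) We have $s(xy)=s(s(x))=s(x)$, and a product depends only on the images of
its factors under $s$. Both identities follow.

(3) Put $g(x,y)=s(x)$ wherever $g$ is undefined. Both clauses hold at these
pairs, because $s(s(x))=s(x)$.
\end{proof}

\begin{prop}\label{prop:ap}
$\W$ has strong AP.
\end{prop}

\begin{proof}
Let $A\le B_1,B_2\in\W$. We may assume that $B_1\cap B_2=A$. Let
$D=B_1\cup B_2$. The functions $s$ of $B_1$ and $B_2$ agree on $A$, and their
union makes $D$ a model of $\T_0$. The functions $g$ of $B_1$ and $B_2$ agree on
$B_1^2\cap B_2^2=A^2$, so their union is a partial function on $D$ which
satisfies $\K$ where it is defined.

Complete it by Lemma~\ref{lem:local}(3), and put $xy=g(s(x),s(y))$. By
Lemma~\ref{lem:local}(2), $D\in\W$. By Lemma~\ref{lem:local}(1), this product
extends the products of $B_1$ and of $B_2$.
\end{proof}

\subsection{Subdirectly Irreducible Members and Congruences}

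Let $G$ be the groupoid with the following table, in which the row gives the
left factor.
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
0&0&0&0&1\\
1&0&0&0&1\\
2&2&2&2&2\\
3&3&3&3&3
\end{array}
\]
Consider the partition $\{0,1\},\{2\},\{3\}$. The product $xy$ lies in the block
of $x$, and it depends only on the blocks of $x$ and $y$. Hence $G\in\W$.

\begin{prop}\label{prop:rs}
Any two distinct elements of an algebra $B\in\W$ are separated by a
homomorphism $B\to G$. Consequently, every subdirectly irreducible member of
$\W$ embeds into $G$.
\end{prop}

\begin{proof}
Let $u\neq v$ in $B$, and let $s(x)=xx$. Suppose first that $s(u)\ne s(v)$. Put
$h(x)=2$ if $s(x)=s(u)$, and $h(x)=3$ otherwise. Since $s(xy)=s(x)$, we have
$h(xy)=h(x)=h(x)h(y)$. Moreover, $h(u)\neq h(v)$.

Suppose now that $s(u)=s(v)=c$. Then $s(c)=c$, and by symmetry we may assume
that $u\ne c$. Define
\[
h(x)=\begin{cases}
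0&\text{if } s(x)=c \text{ and } x\ne u,\\
1&\text{if } x=u,\\
2&\text{if } s(x)\ne c \text{ and } cx\ne u,\\
3&\text{if } s(x)\ne c \text{ and } cx=u.
\end{cases}
\]
Then $h(u)=1$ and $h(v)=0$. If $s(y)=c$, then $cy=cc=c\ne u$. So for every
$y\in B$ we have $h(y)=3$ iff $cy=u$. We check that $h(xy)=h(x)h(y)$.
\begin{itemize}
\item Let $s(x)=c$, so that $h(x)\in\{0,1\}$. Then $xy=cy$ and $s(xy)=c$. Thus
$h(xy)=1$ if $h(y)=3$, and $h(xy)=0$ otherwise. This agrees with rows $0$ and
$1$ of the table.
\item Let $s(x)\ne c$, so that $h(x)\in\{2,3\}$. Then $s(xy)\ne c$, and
$c(xy)=cx$ by ({\sf W2}). Thus $h(xy)=h(x)$, which agrees with rows $2$ and $3$.
\end{itemize}
If $B$ is subdirectly irreducible, choose $u\neq v$ related by its least
nontrivial congruence. A homomorphism separating them is injective.
\end{proof}

\begin{thm}\label{thm:counter}
The variety $\W$ has strong AP, its subdirectly irreducible members have at
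most four elements, and it does not have CEP. It is generated by a
three-element groupoid.
\end{thm}

\begin{proof}
The first two claims are Propositions~\ref{prop:ap} and~\ref{prop:rs}.

Let $A=\{0,1,2\}$. All products of elements of $A$ lie in $\{0,2\}$. So
$A\le G$, and the partition $\{0,2\},\{1\}$ defines a congruence $\theta$ of
$A$. But $(1,2)=(0\cdot3,\,2\cdot3)$ lies in $\Cg^G(\theta)$ and not in
$\theta$. Hence CEP fails.

Finally, let $H=\{0,1,3\}\le G$. By ({\sf W1}) and ({\sf W2}), every term is
equal in $\W$ to a variable or to a product of two (possibly equal) variables.
It suffices to show that $H$ distinguishes any two such terms.
\begin{itemize}
\item If their leftmost variables differ, send one of these to $3$ and all
other variables to $0$.
\item To distinguish $x$ from $xy$, where possibly $y=x$, send all variables
to $1$.
\item To distinguish $xy$ from $xz$ with $y\ne z$, assume by symmetry that
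$y\ne x$. Send $y$ to $3$ and all other variables to $0$.
\end{itemize}
Thus $H$ and $\W$ satisfy the same identities.
\end{proof}

\section{Congruence Extension from Amalgamation}\label{sec:positive}

Throughout this section, $\V$ is a variety with AP. We describe situations in
which a failure of CEP produces arbitrarily large subdirectly irreducible
algebras. Suppose that
\begin{equation}\label{eq:failure}
A\le B\in\V,\qquad \theta\in\Con A,\qquad a,b\in A,\qquad
(a,b)\in\Cg^B(\theta)\setminus\theta .
\end{equation}
From these data we construct a set $Y\subseteq A^3$ in four steps. The first
step is the usual passage to the graph of a homomorphism (cf.\
\cite{Bergman}).

\begin{description}
\item[Step 1] Let $M=A/\theta$, $m_0=a/\theta$ and $m_1=b/\theta$, so that
$m_0\ne m_1$. Let $\eta$ be the kernel of the projection $M\times A\to M$, and
let $\iota:A\to M\times A$ be the embedding $\iota(x)=(x/\theta,x)$. By AP there
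are $E\in\V$ with $M\times A\le E$ and an embedding $B\to E$ extending $\iota$.
We take $E$ to be generated by $M\times A$ and the image of $B$. The preimage of
$\Cg^E(\eta)$ in $B$ is a congruence containing $\theta$. Therefore
\begin{equation}\label{eq:inE}
\big((m_0,a),(m_1,b)\big)\in\Cg^E(\eta).
\end{equation}

\item[Step 2] Let $C=M\times A^3$ and $F=E\times A^2$. We regard $C$ as a
subalgebra of $F$ by identifying $(m,x,w,y)$ with $((m,w),(x,y))$.

\item[Step 3] Let $\Psi=\Cg^F(X)$ and $\Phi=\Psi\cap C^2$, where
\[
X=\big\{\,\big((m,x,x,y),(m,x,y,y)\big)\ \big|\ m\in M,\ x,y\in A\,\big\}.
\]

\item[Step 4] Let $Y=\{\,\overline r\in A^3\mid
(m_0,\overline r)\mathrel\Phi(m_1,\overline r)\,\}$.
\end{description}

The following criterion is the common part of both theorems. Its final counting
argument is of a kind familiar from \cite{Taylor72}.

\begin{prop}\label{prop:criterion}
If $Y$ contains a constant triple $(q,q,q)$, then $\V$ is not residually small.
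\end{prop}

\begin{proof}
Let $\lambda$ be a cardinal. Choose an infinite cardinal
$\kappa>\lambda^{|M\times A^2|}$, and let $P=M\times A^\kappa$. For ordinals
$0<\alpha<\beta<\kappa$, define $e_{\alpha\beta}:C\to P$ by
$e_{\alpha\beta}(m,x,w,y)=(m,p)$, where
\[
p(\xi)=\begin{cases}
x&\text{if }\xi<\alpha,\\
w&\text{if }\alpha\le\xi<\beta,\\
y&\text{if }\beta\le\xi<\kappa.
\end{cases}
\]
The three intervals are nonempty, so $e_{\alpha\beta}$ is an embedding. By
Lemma~\ref{lem:many} there are $D\in\V$ with $P\le D$ and embeddings
$h_{\alpha\beta}:F\to D$ extending the maps $e_{\alpha\beta}$.

For $i=0,1$, the element $u_i=e_{\alpha\beta}(m_i,q,q,q)$ does not depend on
$\alpha$ and $\beta$. We have $u_0\ne u_1$. By Zorn's lemma there is a
congruence $\Theta$ of $D$ which is maximal among those not containing
$(u_0,u_1)$. Then $D/\Theta\in\V$ is subdirectly irreducible.

For $0<\alpha<\kappa$, let $z_\alpha(m,x,y)\in D/\Theta$ be the class of
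$(m,p)$, where $p$ takes the value $x$ below $\alpha$ and the value $y$ from
$\alpha$ on. This defines functions $z_\alpha:M\times A^2\to D/\Theta$. For
$\alpha<\beta$ we have
\[
z_\beta(m,x,y)=e_{\alpha\beta}(m,x,x,y)/\Theta,\qquad
z_\alpha(m,x,y)=e_{\alpha\beta}(m,x,y,y)/\Theta .
\]
Suppose that $z_\alpha=z_\beta$. Then the congruence
$h_{\alpha\beta}^{-1}(\Theta)$ of $F$ contains $X$, hence it contains $\Psi$.
Since $(q,q,q)\in Y$, it follows that $(u_0,u_1)\in\Theta$, a contradiction.

So the functions $z_\alpha$ are pairwise distinct, and
$\kappa\le|D/\Theta|^{|M\times A^2|}$. By the choice of $\kappa$, this gives
$|D/\Theta|>\lambda$.
\end{proof}

To find elements of $Y$, we eliminate the second coordinate of $F=E\times A^2$.

\begin{defi}[Slices]
Let $\Gamma$ be a congruence of a product $R\times Q$. For $q\in Q$ put
\[
\Gamma_q=\{(e,e')\in R^2\mid (e,q)\mathrel\Gamma(e',q)\},\qquad\text{and let}\qquad
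\Gamma_\exists=\bigcup_{q\in Q}\Gamma_q .
\]
\end{defi}

With this notation, $Y=\{\overline r\in A^3\mid(m_0,m_1)\in\Phi_{\overline r}\}$.

\begin{lem}\label{lem:tolerance}
The following hold:
\begin{enumerate}
\item Each $\Gamma_q$ is an equivalence relation. The relation $\Gamma_\exists$
is reflexive, symmetric and compatible with all polynomials of $R$.
\item For the congruence $\Psi$ of Step 3, the transitive closure of
$\Psi_\exists$ contains $\Cg^E(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only compatibility needs an argument. If $f$ is a basic operation and
$(e_i,e_i')\in\Gamma_{q_i}$ for all $i$, then
$(f(\overline e),f(\overline e'))\in\Gamma_{f(\overline q)}$. By reflexivity,
compatibility extends to polynomials.

(2) By (1), the transitive closure of $\Psi_\exists$ is a congruence of $E$.
Under the identification of Step 2, the inclusion $X\subseteq\Psi$ says that
$((m,x),(m,y))\in\Psi_{(x,y)}$ for all $m,x,y$. Thus
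$\eta\subseteq\Psi_\exists$.
\end{proof}

Two tasks remain. A chain of pairs from different slices must be brought into a
single slice, and the resulting element of $Y$ must be made constant.

\subsection{Case 1: $\V$ has a Taylor term}

Fix an idempotent term $t$ satisfying \eqref{eq:olsak}, and write
$x\circ y=t(x,y,y,y,x,x)$. For elements $r,q$ of an algebra $Q\in\V$, we write
$r\lhd q$ if for every $k\in\{1,\dots,6\}$ there is a tuple
$\overline z\in Q^6$ with $z_k=r$ and $t(\overline z)=q$.

\begin{lem}\label{lem:dom}
For all $r,r'\in Q$ we have $r\lhd r$, $r\lhd r\circ r'$ and
$r'\lhd r\circ r'$. In a direct product, $\lhd$ holds whenever it holds in
every coordinate.
\end{lem}

\begin{proof}
The first claim holds by idempotence. In \eqref{eq:olsak}, each of the six
positions contains $x$ in one of the three expressions and $y$ in another. This
gives the next two claims. In a product, choose $\overline z$ separately in
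each coordinate.
\end{proof}

In a congruence modular variety all slices of a congruence coincide, by Gumm's
Shifting Lemma \cite{Gumm}. A Taylor term gives the following weaker property,
which is enough for our purpose.

\begin{lem}\label{lem:directed}
Let $R,Q\in\V$ and $\Gamma\in\Con(R\times Q)$.
\begin{enumerate}
\item If $r\lhd q$, then $\Gamma_r\subseteq\Gamma_q$.
\item $\Gamma_\exists$ is transitive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(e,e')\in\Gamma_r$. For $0\le k\le6$, let
$d_k=t(e',\dots,e',e,\dots,e)$ with $k$ occurrences of $e'$. By idempotence,
$d_0=e$ and $d_6=e'$. Given $k\ge1$, choose $\overline z$ with $z_k=r$ and
$t(\overline z)=q$. The polynomial
\[
v\mapsto t\big((e',z_1),\dots,(e',z_{k-1}),\,v,\,(e,z_{k+1}),\dots,(e,z_6)\big)
\]
of $R\times Q$ sends $(e,r)$ to $(d_{k-1},q)$, and $(e',r)$ to $(d_k,q)$. Hence
$(d_{k-1},d_k)\in\Gamma_q$ for each $k$, and so $(e,e')\in\Gamma_q$.

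(2) By (1) and Lemma~\ref{lem:dom},
$\Gamma_r\cup\Gamma_{r'}\subseteq\Gamma_{r\circ r'}$. Thus $\Gamma_\exists$ is a
directed union of equivalence relations.
\end{proof}

\begin{thm}\label{thm:taylor}
Every residually small variety with a Taylor term and AP has CEP.
\end{thm}

\begin{proof}
Suppose that CEP fails, and apply Steps 1--4 to data as in \eqref{eq:failure}.
By Lemmas~\ref{lem:tolerance}(2) and~\ref{lem:directed}(2),
$\Cg^E(\eta)\subseteq\Psi_\exists$. By \eqref{eq:inE}, and because
$(m_1,b)\mathrel\eta(m_1,a)$, the pair $((m_0,a),(m_1,a))$ lies in
$\Cg^E(\eta)$. It therefore lies in $\Psi_{(r,r')}$ for some $r,r'\in A$. This
means that $(r,a,r')\in Y$.

Let $p=r\circ a$ and $q=p\circ r'$. By Lemma~\ref{lem:dom}, in $A^3$ we have
\[
(r,a,r')\ \lhd\ (p,p,r')\ \lhd\ (q,q,q).
\]
Applying Lemma~\ref{lem:directed}(1) twice to $\Phi\in\Con(M\times A^3)$, we
obtain $(q,q,q)\in Y$. By Proposition~\ref{prop:criterion}, the variety is not
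residually small, a contradiction.
\end{proof}

\subsection{Case 2: $\V$ is locally finite}

We now drop the Taylor term. In finite algebras, both tasks can be carried out
with the polynomial which witnesses a $1$-snag. For the first we localize to
the image of a minimal idempotent polynomial, as is customary in tame
congruence theory \cite{HM}.

\begin{lem}\label{lem:snagslice}
Let $R$ be finite and $\Gamma\in\Con(R\times Q)$. Every $1$-snag $(c,d)$ of $R$
which lies in the transitive closure of $\Gamma_\exists$ lies in
$\Gamma_\exists$.
\end{lem}

\begin{proof}
Let $S$ be the finite monoid of unary polynomials of $R$ which fix $c$ and $d$.
Choose $\varepsilon\in S$ with image of least size. Replacing $\varepsilon$ by a
power, we may assume that $\varepsilon\varepsilon=\varepsilon$. Let
$Z=\varepsilon(R)$, so that $c,d\in Z$. For $p\in S$, the image of
$\varepsilon p\varepsilon\in S$ is contained in $Z$ and has at least $|Z|$
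elements. Hence $\varepsilon p$ permutes $Z$.

Let $f$ witness that $(c,d)$ is a $1$-snag. Then $p_1(x)=f(x,d)$ and
$p_2(x)=f(d,x)$ belong to $S$. Choose $k\ge1$ such that $(\varepsilon p_1)^k$
and $(\varepsilon p_2)^k$ are the identity on $Z$, and define the polynomial
\[
x*y=\varepsilon f\big((\varepsilon p_1)^{k-1}(x),\,(\varepsilon p_2)^{k-1}(y)\big).
\]
Then $z*d=z=d*z$ for all $z\in Z$. Write $*$ as a term with parameters from $R$.
The same term, with arbitrary parameters from $Q$, defines an operation $*$ on
$Q$, and the coordinatewise operation $*$ is a polynomial of $R\times Q$.

Take a $\Gamma_\exists$-chain from $c$ to $d$ and apply $\varepsilon$ to it. By
Lemma~\ref{lem:tolerance}(1), we get a $\Gamma_\exists$-chain
$c=z_0,z_1,\dots,z_n=d$ inside $Z$. We show by downward induction that
$(z_i,d)\in\Gamma_\exists$. This is clear for $i=n$. Suppose that
$(z_i,z_{i+1})\in\Gamma_q$ and $(z_{i+1},d)\in\Gamma_{q'}$. Then, modulo
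$\Gamma$,
\begin{align*}
(z_i,\,q*q')&=(z_i,q)*(d,q')\equiv(z_{i+1},q)*(d,q')=(z_{i+1},\,q*q')\\
&=(d,q)*(z_{i+1},q')\equiv(d,q)*(d,q')=(d,\,q*q').
\end{align*}
So $(z_i,d)\in\Gamma_{q*q'}$. The case $i=0$ is the claim.
\end{proof}

An \emph{ideal} of a groupoid $N$ is a nonempty subset $I$ with
$IN\cup NI\subseteq I$.

\begin{lem}\label{lem:ideal}
If $N$ is a finite groupoid, then every ideal of $N^3$ contains a constant
triple.
\end{lem}

\begin{proof}
We first show that every ideal of $N^2$ meets the diagonal. Call $x,x'\in N$
\emph{separated} if $(x,x')$ belongs to an ideal of $N^2$ which is disjoint from
the diagonal. This relation is symmetric and irreflexive. Let $L\subseteq N$ be
a set of pairwise separated elements of maximal size; thus $|L|\ge1$.

Let $(x,y)$ and $(x',y')$ be distinct elements of $L^2$. Then $x,x'$ are
separated or $y,y'$ are separated. Since $(xy,x'y')=(x,x')(y,y')$, in both cases
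$xy$ and $x'y'$ are separated. So the products $xy$ with $x,y\in L$ form a
pairwise separated set of size $|L|^2$. Hence $|L|=1$. Thus no two elements are
separated, and every ideal of $N^2$ meets the diagonal.

Now let $I$ be an ideal of $N^3$. Its projection to the first two coordinates
is an ideal of $N^2$, so $I'=\{(x,y)\mid(x,x,y)\in I\}$ is nonempty. The set
$I'$ is again an ideal of $N^2$, so it contains a pair $(q,q)$.
\end{proof}

\begin{thm}\label{thm:locfin}
Let $\V$ be a locally finite, residually small variety with AP. Let
$A\le B\in\V$ and $\theta\in\Con A$. Then every $1$-snag of $A$ which lies in
$\Cg^B(\theta)$ lies in $\theta$. In particular, if $A$ is finite, then
$\Cg^B(\theta)\cap A^2$ is strongly solvable over $\theta$.
\end{thm}

\begin{proof}
Suppose that $(a,b)\in\Cg^B(\theta)\setminus\theta$ is a $1$-snag of $A$,
witnessed by the polynomial $f$. This polynomial has finitely many parameters.
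Membership of $(a,b)$ in $\Cg^B(\theta)$ is witnessed by finitely many pairs of
$\theta$ and finitely many elements of $B$. Passing to finitely generated
subalgebras and restricting $\theta$, we may therefore assume that $A$ and $B$
are finite.

Apply Steps 1--4. The algebra $E$ is finitely generated, hence finite. Since
$\iota$ embeds $A$ into $E$, the pair $((m_0,a),(m_1,b))$ is a $1$-snag of $E$.
By \eqref{eq:inE} and Lemmas~\ref{lem:tolerance}(2) and~\ref{lem:snagslice}, it
lies in $\Psi_{(r,r')}$ for some $r,r'\in A$. Using also $X\subseteq\Phi$, we
have
\[
(m_0,r,a,r')\mathrel\Phi(m_1,r,b,r'),\qquad\qquad
(m_1,a,b,b)\mathrel\Phi(m_1,a,a,b).
\]
The polynomial $f$ induces a polynomial of $M$ with
$f(m_0,m_1)=f(m_1,m_0)=m_0$ and $f(m_1,m_1)=m_1$. Acting coordinatewise, it
gives a polynomial of $C=M\times A^3$. We apply it to the two displayed pairs.
As $f(a,b)=f(b,a)=a$, we obtain
\[
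\big(m_0,\,f(r,a),\,a,\,f(r',b)\big)\mathrel\Phi
\big(m_1,\,f(r,a),\,a,\,f(r',b)\big).
\]
So $Y$ is nonempty.

Let $\overline y\in Y$ and $\overline w\in A^3$. Apply the unary polynomials
$f(-,(m_1,\overline w))$ and $f((m_1,\overline w),-)$ to
$(m_0,\overline y)\mathrel\Phi(m_1,\overline y)$. This shows that
$f(\overline y,\overline w)$ and $f(\overline w,\overline y)$ belong to $Y$.
Hence $Y$ is an ideal of the groupoid $(A,f)^3$. By Lemma~\ref{lem:ideal} it
contains a constant triple. By Proposition~\ref{prop:criterion}, $\V$ is not
residually small, a contradiction.

The last claim follows by Theorem~\ref{thm:snag}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Sharpness of the Results}

\begin{cor}\label{cor:maltsev}
Let $\Sigma$ be an idempotent Maltsev condition. AP and RS imply CEP in all
varieties satisfying $\Sigma$ if and only if $\Sigma$ is nontrivial.
\end{cor}

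\begin{proof}
If $\Sigma$ is nontrivial, use Theorems~\ref{thm:olsak} and~\ref{thm:taylor}. If
it is trivial, then $\W$ satisfies it, and Theorem~\ref{thm:counter} applies.
\end{proof}

\begin{cor}
The least size of an algebra which generates a residually small variety with AP
and without CEP is three.
\end{cor}

\begin{proof}
Three elements suffice by Theorem~\ref{thm:counter}, and a one-element algebra
generates a variety with CEP. By Post's classification \cite{Post}, a
two-element algebra either has a semilattice, majority or Maltsev term, or is
essentially unary. In the first case Theorem~\ref{thm:taylor} applies. In the
second case every member $B$ of the generated variety is essentially unary, and
a congruence $\theta$ of a subalgebra extends to the congruence
$\theta\cup\{(x,x)\mid x\in B\}$.
\end{proof}

\subsection{Injectivity and Interpolation}

An algebra $J\in\V$ is \emph{injective} if, whenever $A\le B\in\V$, every
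homomorphism $A\to J$ extends to $B$. The variety has \emph{enough injectives}
if each of its members embeds into an injective one.

Let $\varphi(\overline x,\overline z)$ and $\psi(\overline y,\overline z)$ be
quantifier-free formulae whose conjunction is unsatisfiable in $\V$. Here the
three tuples are disjoint and $\overline z$ is nonempty. An \emph{interpolant}
is a quantifier-free formula $I(\overline z)$ such that
$\V\models\varphi\to I$ and $I\wedge\psi$ is unsatisfiable in $\V$. We say that
$\V$ has \emph{ground interpolation} if interpolants always exist. It has
\emph{equational interpolation} (also called Maehara interpolation) if some
conjunction of equations is an interpolant whenever $\varphi$ is a conjunction
of equations and $\psi$ is a conjunction of equations and one negated equation.

\begin{thm}\label{thm:bridge}
For every variety $\V$ the following hold:
\begin{enumerate}
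\item $\V$ has ground interpolation iff it has AP \cite{Bacsich,BGR}.
\item $\V$ has equational interpolation iff it has AP and CEP
\cite{Wronski,MMT}.
\item $\V$ has enough injectives iff it is residually small and has AP and CEP
\cite{Banaschewski,Taylor72}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:interp}
For a residually small variety with a Taylor term, the following are
equivalent: AP, ground interpolation, equational interpolation, and the
existence of enough injectives.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:bridge}, each of these properties implies AP. By
Theorem~\ref{thm:taylor}, AP implies CEP, and hence all of them.
\end{proof}

\begin{exa}
The variety $\W$ has ground interpolation, but has neither equational
interpolation nor enough injectives. For a concrete instance, take
\[
\varphi:\ z_0x\approx z_1\ \wedge\ z_2x\approx z_2,\qquad\qquad
\psi:\ z_0\approx z_2\ \wedge\ z_1\not\approx z_2 .
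\]
The clause $z_0\approx z_2\to z_1\approx z_2$ is an interpolant. The formula
$\varphi$ holds in $G$ for $z_i=i$ and $x=3$. So every equation in
$z_0,z_1,z_2$ entailed by $\varphi$ holds for $z_i=i$ in the subalgebra
$\{0,1,2\}$. It then also holds in the quotient which identifies $0$ and $2$,
where $\psi$ is true. Hence no conjunction of equations is an interpolant.
\end{exa}

\subsection{Finite Axiomatizability}

\begin{cor}
Let $\V$ be a locally finite, residually small variety with a Taylor term and
AP. Then $\V$ has, up to isomorphism, finitely many subdirectly irreducible
members, all of them finite. If its signature is finite, then $\V$ is finitely
axiomatizable.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:taylor}, $\V$ has CEP, so we can argue as Baldwin and Berman
do in \cite{BB}. Whether $(u,v)\in\Cg(x,y)$ is determined in the subalgebra
generated by $u,v,x,y$. This subalgebra is one of the finitely many quotients of
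the free algebra on four generators. Hence a finite disjunction of principal
congruence formulae defines principal congruences throughout $\V$, and the
subdirectly irreducible members form an elementary class. Their sizes are
bounded, so by compactness they have a finite bound $n$. They are then quotients
of the finite free algebra on $n$ generators.

By McKenzie's theorem \cite{McKenzie}, a locally finite variety of finite
signature with definable principal congruences and finitely many subdirectly
irreducible members is finitely axiomatizable.
\end{proof}

\section{Conclusions}

\subsection{Summary of Results}

Amalgamating in a base theory and then completing a partial extension function
gave a residually small variety with AP and without CEP. The positive theorems
show that every such variety lacks a Taylor term, and that in the locally finite
case the failure is always of type~$\mathbf 1$. For a residually small variety
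$\V$ with AP, the situation is as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Assumption on $\V$ & Congruence extension & Reference\\
\hline\hline
Taylor term & holds & Theorem~\ref{thm:taylor}\\
\hline
locally finite & holds for all $1$-snags & Theorem~\ref{thm:locfin}\\
\hline
generated by a three-element algebra & can fail & Theorem~\ref{thm:counter}\\
\hline
\end{tabular}
\end{center}

\subsection{Future Work}

The variety $\W$ is not idempotent, and the map $x\mapsto xx$ is essential in
the proof of its amalgamation property. We do not know whether there is an
idempotent counterexample. It would also be interesting to find a version of
Theorem~\ref{thm:taylor} for quasivarieties and relative congruences, which
would apply to a wider class of algebraizable logics.

\end{document}
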